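\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\cc{\mathbf{c}}
\def\bb{\mathbf{b}}
\def\one{\mathbf{1}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\X{\mathcal{X}}
\def\Min{\mathrm{NTUmin}}
\def\Max{\mathrm{NTUmax}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\title{Efficient Truthful Mechanisms Cannot Approximate\\ The Optimal Frugality Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a {\em set-system auction}, a buyer hires a team from among $n$ agents with private costs. A truthful mechanism is {\em competitive} if, on every set system, its frugality ratio is close to the best one attainable on that system. Efficient competitive mechanisms are known for paths, flows and cuts. We show that there are none in general, and that the trivial guarantee of $O(n)$ is almost the best possible.

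For vertex cover, we prove the conjecture of Kempe, Salek and Moore that no polynomial-time truthful mechanism is constant-competitive, unless $\mathrm{P}=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{RP}$, even a factor of $n^{1-\epsilon}$ is unattainable, whereas a constant factor is attainable in exponential time. For general set systems our lower bounds are unconditional. A deterministic mechanism that makes polynomially many calls to an oracle for the cheapest team cannot improve on the factor $n$ guaranteed by VCG by more than $O(\log^3 n)$. All of these results hold for both of the standard payment bounds, $\Min$ and $\Max$.
\end{abstract}

\section{Introduction}

A buyer often cannot get a job done by a single supplier. She has to assemble a team, and only certain teams will do: the links that she rents must join two given points, or the sites where she places monitors must touch every link of a network. Each supplier knows his own cost, and the buyer does not. In a {\em set-system auction} the suppliers, or agents, submit bids, and the buyer selects a feasible team and decides what to pay. The auction is {\em truthful} if no agent can gain by misreporting his cost.

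Truthfulness can be expensive. Nisan and Ronen~\cite{nr} and Archer and Tardos~\cite{at} observed this for path auctions, where the VCG mechanism may pay many times the cost of the closest competing path. Karlin, Kempe and Tamir~\cite{kkt} proposed to compare the payment of a mechanism with the cheapest equilibrium of a first-price auction. Elkind, Goldberg and Goldberg~\cite{egg} call this payment bound $\Min$, and they introduced its counterpart $\Max$, the most expensive equilibrium. The {\em frugality ratio} of a mechanism is the worst-case ratio of its payment to the chosen bound.

Some set systems force every truthful mechanism to overpay, and others do not. The goal set in~\cite{kkt} is therefore to be {\em competitive}, that is, to come close to the best possible frugality ratio on every individual set system. That paper achieves a constant factor for paths. Chen, Elkind, Gravin and Petrov~\cite{cegp} and Kempe, Salek and Moore~\cite{ksm} went on to treat flows and cuts, by pruning the set system to an instance of vertex cover and then scaling the bids by an eigenvector. Two questions remained. Is there an efficient competitive mechanism for arbitrary set systems? And is there one for vertex cover itself? Kempe et al.\ conjectured that no polynomial-time truthful vertex-cover auction is constant-competitive.

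We prove this conjecture, and we give a negative answer to the first question as well. In both cases, efficient mechanisms lose almost the largest factor that they could.

\subsection{Our results}

\noindent{\bf Vertex cover auctions\ }
The polynomial-time auction of~\cite{egg} has frugality ratio at most $2\Delta$ on graphs of maximum degree $\Delta$, so it is $2n$-competitive. We show that the exponent of $n$ cannot be improved. Fix any $\epsilon>0$.
\begin{enumerate}
\item With respect to $\Min$, no polynomial-time truthful mechanism is $n^{1-\epsilon}$-competitive unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:vcmin}). This holds even on graphs for which finding a cheapest vertex cover is trivial.
\item With respect to $\Max$, the bound used in~\cite{ksm}, none is $n^{1/2-\epsilon}$-competitive unless $\mathrm{P}=\mathrm{NP}$, and none is $n^{1-\epsilon}$-competitive unless $\mathrm{NP}=\mathrm{RP}$ (Theorem~\ref{thm:vcmax}).
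\item For each of the two bounds there is a constant-competitive mechanism that runs in exponential time (Theorem~\ref{thm:upper}).
\end{enumerate}
Assuming $\mathrm{NP}\ne\mathrm{RP}$, both $n^{1-\epsilon}$ bounds also apply to randomised mechanisms that are truthful only in expectation.

\medskip
\noindent{\bf General set systems\ }
Suppose that a mechanism has unlimited computational power and learns about the set system through $Q$ calls to an oracle for the cheapest feasible set. VCG selects its team with a single call and is $n$-competitive. We prove that many more calls are of little use.
\begin{enumerate}
\item With respect to $\Min$, every truthful mechanism, even a randomised one, loses a factor of $\Omega(n/\log^2 Q)$ (Theorem~\ref{thm:genmin}).
\item With respect to $\Max$, every deterministic truthful mechanism loses a factor of $\Omega(n/\log^3(nQ))$, even if the oracle also evaluates the payment bound (Theorem~\ref{thm:genmax}).
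\end{enumerate}
Thus it takes $2^{n^{\Omega(1)}}$ queries to be $n^{1-\epsilon}$-competitive. In the last result, both optimisation and the payment bound are available for free, and the hard set system has a truthful mechanism with frugality ratio at most $10$. The difficulty lies entirely in finding such a mechanism. We do not know whether that result extends to randomised mechanisms.

\subsection{Related work on competitive auctions}

Vertex-cover auctions were first studied by Talwar~\cite{t} and Calinescu~\cite{cal}. Elkind et al.~\cite{egg} prove the upper bound of $2\Delta$ and a lower bound of $\Delta/2$ on particular graphs. Chen et al.~\cite{cegp} replace $2\Delta$ by the largest eigenvalue of the adjacency matrix, and show that this is optimal for triangle-free graphs.

For arbitrary graphs, Kempe et al.~\cite{ksm} propose an eigenvector mechanism whose weights are hard to compute. Hajiaghayi, Khani and Seddighin~\cite{hks} point out an error in its analysis, and prove it constant-competitive with respect to a different benchmark. Example~\ref{ex:eigen} shows that, with respect to $\Max$, the eigenvalue of~\cite{ksm} can differ from the optimal ratio by a factor of $\Omega(n)$.

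It is known that $\Min$ is NP-hard to compute~\cite{egg,ck}, and that $\Max$ is hard to approximate for vertex cover~\cite{ksm}. Such results do not rule out efficient competitive mechanisms, because a mechanism need not evaluate the bound. For instance, $\Min$ is NP-hard for paths~\cite{ck}, and yet the path auction of~\cite{kkt} runs in polynomial time. Computational and black-box barriers to truthfulness are known for other objectives, such as social welfare~\cite{pss,cil}. We are not aware of earlier ones for competitive frugality.

We use several existing ideas. Lemma~\ref{lem:pair} is the pairwise comparison argument of~\cite{ess,egg}, and Lemma~\ref{lem:scale} uses the bid scaling of~\cite{kkt}. The graph in Section~\ref{sec:vcmin} resembles the standard reduction for minimum maximal independent set~\cite{hal}. Deciding satisfiability by repeatedly discarding a candidate is a technique from the theory of selective and membership-comparable sets~\cite{sel,ogi,siv}.

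\section{Preliminaries}

A {\em set system} $(\E,\F)$ consists of a set $\E$ of $n$ agents and a family $\F$ of {\em feasible} subsets of $\E$. We assume that supersets of feasible sets are feasible, that the empty set is not feasible, and that no agent belongs to every feasible set. It will be convenient to describe a system by the sets that the buyer can do without. We call $I\subseteq\E$ {\em removable} if $\E\setminus I\in\F$. Every singleton is removable. In a {\em vertex cover} system the agents are the vertices of a graph without isolated vertices, and the removable sets are the independent sets.

Agent $e$ has a cost $c_e\ge0$. The {\em weight} of a set $U$ is $c(U)=\sum_{e\in U}c_e$. We write
\[
h(\cc)=\max_{e} c_e,\qquad \omega(\cc)=\max\{c(I)\mid I\text{ is removable}\},
\]
so a cheapest feasible set costs $c(\E)-\omega(\cc)$. The indicator vector of $U$ is $\one_U$, and $\cc^{-e}$ denotes $\cc$ with the cost of $e$ replaced by $0$.

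A {\em mechanism} takes a bid from each agent, selects a feasible set and makes payments. We call it {\em truthful} if bidding the true cost always maximises an agent's profit, and this profit is non-negative. For randomised mechanisms we require this only in expectation. A deterministic truthful mechanism is monotone: a winner who lowers his bid still wins, and he is paid at least as much as any bid with which he would win. Let $q_e(\cc)$ be the probability that $e$ is selected when the bids are $\cc$, and let $p_\M(\cc)$ be the expected total payment of the mechanism $\M$.

All the mechanisms that we construct work by {\em offers}. Each agent is offered an amount that depends only on the other agents' bids. He {\em accepts} if his bid is at most the offer, in which case he is selected and paid the offer. Such a mechanism is truthful, and it is well defined provided that the agents who refuse always form a removable set.

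Our lower bounds on payments come from the next two lemmas.

\begin{lemma}\label{lem:pay}
If $\M$ is truthful and $\cc$ vanishes on $U$, then $p_\M(\cc)\ge\sum_{u\in U}q_u(\cc+\one_u)$.
\end{lemma}

\begin{proof}
If $u$ bids $1$, his expected payment is at least $q_u(\cc+\one_u)$, since otherwise an agent of cost $1$ would make a loss. An agent of cost $0$ is free to make this bid, so he receives at least as much by bidding $0$. The expected payments to the other agents are non-negative.
\end{proof}

Let $L$ and $R$ be disjoint sets of $m$ agents each, such that no pair $\{u,v\}$ with $u\in L$ and $v\in R$ is removable. We call these agents {\em candidates}, and we call $L$ and $R$ the two {\em sides}. Fix a {\em base vector} $\cc$ that vanishes on $L\cup R$. The {\em load} of a candidate $v$ is $\sum_u q_u(\cc+\one_u+\one_v)$, where $u$ ranges over the opposite side. We say that $v$ is {\em overloaded} if its load is at least $m/4$.

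\begin{lemma}\label{lem:pair}
Let $\M$ be truthful. For every candidate $v$, the payment $p_\M(\cc+\one_v)$ is at least the load of $v$, and some candidate has load at least $m/2$. If $\M$ runs in polynomial time, then an overloaded candidate can be found in polynomial time (with exponentially small error probability, if $\M$ is randomised).
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:pay}. For each of the $m^2$ pairs at least one member is selected, so the $2m$ loads add up to at least $m^2$. For deterministic $\M$ we can compute the loads exactly. For randomised $\M$ we estimate each of them to within $m/8$ by sampling, and take the largest estimate.
\end{proof}

\section{Frugality ratios}

We recall the payment bounds of~\cite{kkt,egg}. Let $S$ be a cheapest feasible set for $\cc$, and consider bids $(b_e)_{e\in S}$ with the following properties:
\begin{itemize}
\item[(1)] $b_e\ge c_e$ for all $e\in S$;
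\item[(2)] $b(S\setminus T)\le c(T\setminus S)$ for all $T\in\F$;
\item[(3)] for each $e\in S$, equality holds in (2) for some $T\in\F$ with $e\notin T$.
\end{itemize}
Then $\Min(\cc)$ is the minimum of $b(S)$ over such bids, and $\Max(\cc)$ is the maximum.

Let $\beta$ be either of these bounds. The {\em frugality ratio} $\phi_\beta(\M)$ is the least $\phi$ such that $p_\M(\cc)\le\phi\,\beta(\cc)$ for all $\cc$. Let $\Phi_\beta$ be the infimum of $\phi_\beta$ over all deterministic truthful mechanisms for the given set system. A mechanism for a class of set systems is {\em $\gamma(n)$-competitive} if $\phi_\beta(\M)\le\gamma(n)\Phi_\beta$ on every system in the class with $n$ agents. We compare randomised mechanisms with the deterministic optimum too, which only strengthens our lower bounds.

We first restate the bounds without reference to $S$. Call a vector $\bb\in\mathbf{R}^\E$ {\em admissible} for $\cc$ if $\bb\ge\cc$ and $\omega(\bb)=\omega(\cc)$. Call it {\em tight} if, in addition, every agent lies in a removable set of $\bb$-weight $\omega(\cc)$. The {\em value} of $\bb$ is $b(\E)-\omega(\cc)$, which is the least total bid of a feasible set. Any admissible vector can be raised to a tight one, by increasing each coordinate in turn as far as possible.

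\begin{proposition}
$\Min(\cc)$ is the least value of a tight vector, and $\Max(\cc)$ is the greatest value of an admissible vector.
\end{proposition}

\begin{proof}
Extend the bids on $S$ by setting $b_e=c_e$ outside $S$. Condition (2) says that $S$ is still cheapest, that is, $\omega(\bb)=c(\E\setminus S)=\omega(\cc)$. Conversely, an admissible vector must agree with $\cc$ on $\E\setminus S$, since this removable set already has weight $\omega(\cc)$. So (1) and (2) describe the admissible vectors, (3) is tightness, and $b(S)$ is the value. An admissible vector of greatest value is necessarily tight.
\end{proof}

\begin{lemma}\label{lem:bounds}
The following hold for every cost vector $\cc$.
\begin{itemize}
\item[(a)] For each agent $e$ we have $\Min(\cc)\ge\min\{c(T)\mid e\notin T\in\F\}$. In particular, $\Min(\cc)\ge c_f$ if some pair $\{e,f\}$ is not removable. For vertex cover this gives $\Min(\cc)\ge h(\cc)$.
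\item[(b)] Suppose that no removable set contains two agents of a set $W$. Suppose also that $c(I\setminus W)\le\lambda$ for every removable set $I$ that meets $W$. Then $\Max(\cc)\ge(|W|-1)(\omega(\cc)-\lambda)$.
\item[(c)] Let $I_1,\dots,I_r$ be removable sets, and suppose that every agent outside them lies in a removable set of weight $\omega(\cc)$. Then $\Max(\cc)\le c(\E)+(r-1)\omega(\cc)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Under a tight vector $\bb$, some cheapest feasible set $T$ avoids $e$. The value of $\bb$ is $b(T)\ge c(T)$.

(b) Raise the bid of each $w\in W$ to $\max\{c_w,\omega(\cc)-\lambda\}$. The resulting vector is admissible, and every feasible set contains at least $|W|-1$ agents of $W$.

(c) An admissible vector $\bb$ agrees with $\cc$ on every removable set of weight $\omega(\cc)$, and $b(I_j)\le\omega(\cc)$ for each $j$. Hence $b(\E)\le c(\E)+r\,\omega(\cc)$.
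\end{proof}

\begin{proposition}\label{prop:vcg}
For either bound $\beta$ we have $1\le\Phi_\beta\le\phi_\beta(\mathrm{VCG})\le n$. In particular, VCG is $n$-competitive.
\end{proposition}

\begin{proof}
These facts are known~\cite{kkt,ksm}. VCG pays a winner $e$ at most the cost of a cheapest feasible set avoiding $e$, so Lemma~\ref{lem:bounds}(a) gives the upper bound. For the lower bound, take as the cost vector any $\bb$ that is tight for $\one_\E$. Then $\beta(\bb)$ is the cost of a cheapest feasible set. This cost is positive, and every truthful mechanism pays at least as much.
\end{proof}

The next lemma shows that $\Phi_\beta$ is small if, for all but a few agents, a high cost forces the payment bound to be very high.

\begin{lemma}\label{lem:scale}
If $\kappa_e>0$ and $\beta(\cc)\ge\kappa_ec_e$ for all $e$ and all $\cc$, then $\Phi_\beta\le\sum_e1/\kappa_e$.
\end{lemma}

\begin{proof}
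Offer $e$ the amount $\max_{f\ne e}\kappa_fc_f/\kappa_e$, which is at most $\beta(\cc)/\kappa_e$. An agent refuses only if he is the unique maximiser of $\kappa_ec_e$, so at most one agent refuses.
\end{proof}

The hypothesis must hold for all cost vectors, and it is not enough to check it for unit vectors. The following example shows why.

\begin{example}\label{ex:eigen}
{\rm
Kempe et al.~\cite{ksm} set $\nu_v=\Max(\one_v)$ and bound the frugality ratio by the largest eigenvalue of the matrix with entries $1/\sqrt{\nu_u\nu_v}$ for adjacent $u,v$, and $0$ otherwise. This eigenvalue is at most $\sum_v1/\nu_v$.

Take a complete bipartite graph with sides $L$ and $R$ of size $m$. Add a clique of size $m$ and a further vertex $\ell$, and join all of these $m+1$ vertices to all of $L$. Do the same for $R$, with a new clique and a vertex $r$. Every vertex $v\notin\{\ell,r\}$ lies in a clique of size $m+1$, whose indicator vector is admissible for $\one_v$, so $\nu_v\ge m$. As $\nu_\ell,\nu_r\ge1$, the eigenvalue is at most $6$.

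Now use the base vector $\cc=\one_{\{\ell,r\}}$. For every candidate $v$ we have $\omega(\cc+\one_v)=2$, and each vertex outside $L\cup R$ lies in an independent set together with $\ell$ and $r$. So $\Max(\cc+\one_v)\le5$ by Lemma~\ref{lem:bounds}(c), and Lemma~\ref{lem:pair} gives $\Phi_\Max\ge m/10$.
}
\end{example}

\section{Truthful mechanisms for vertex cover}

Both lower bounds in this section follow the same plan. We build a graph with $\Phi_\beta$ small, in which one special candidate $v$ gives rise to a small payment bound. A competitive mechanism cannot afford to overload $v$. By Lemma~\ref{lem:pair}, it does overload some candidate, and we can find one. We may therefore discard that candidate as not being special. Doing this repeatedly solves an NP-hard problem.

\subsection{Lower bound for $\Min$}\label{sec:vcmin}

\begin{theorem}\label{thm:vcmin}
Let $\epsilon>0$. If a deterministic polynomial-time truthful vertex-cover auction is $n^{1-\epsilon}$-competitive with respect to $\Min$, then $\mathrm{P}=\mathrm{NP}$. If a randomised one is, then $\mathrm{NP}=\mathrm{RP}$. This holds even if the input includes a list of all minimal vertex covers.
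\end{theorem}

Let $\psi$ be a 3-CNF formula with at most $N$ variables and at most $N$ clauses, in which no clause contains a variable twice. Let $m\ge2$, and attach a partial assignment $\pi_v$ to each of the $2m$ candidates $v\in L\cup R$. Call $v$ {\em extendable} if $\pi_v$ extends to a satisfying assignment.

The vertices of our graph $G$ are the candidates, the literals, and a set $K_C$ of $m$ vertices for each clause $C$. Thus $n=O(Nm)$. All pairs of vertices are adjacent, {\em except} for the following:
\begin{itemize}
\item two candidates on the same side;
\item a literal and its negation;
\item a vertex of $K_C$ and a literal of $C$;
\item a candidate $v$ and a literal that $\pi_v$ makes false.
\end{itemize}
An independent set is therefore contained in a complementary pair of literals, or in a pair consisting of a clause vertex and a literal, or it consists of candidates from one side and at most one literal. So the maximal independent sets, and hence the minimal vertex covers, can be listed in polynomial time.

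We first show that $G$ has a frugal mechanism if at most one candidate is extendable. We then show that an extendable candidate gives rise to a small payment bound.

\begin{lemma}\label{lem:minhigh}
If at most one candidate is extendable, then $\Phi_\Min\le4N+9$.
\end{lemma}

\begin{proof}
Let $\cc$ be any cost vector, let $\bb$ be tight for $\cc$, and write $\omega=\omega(\cc)$. By tightness, every $y\in K_C$ has the same bid, namely
\[
b_C=\omega-\max_{\ell\in C}b_\ell .
\]
As $K_C$ is a clique, the value of $\bb$ is at least $(m-1)b_C$. In particular, $\Min(\cc)\ge(m-1)c_y$ for every clause vertex $y$.

Now let $v$ be a candidate that is not extendable, with $c_v>0$. Call a literal $\ell$ {\em high} if $b_\ell>\omega-c_v/2$. Since $c_v\le\omega$, a high literal bids more than $\omega/2$, so a literal and its negation cannot both be high. A literal that $\pi_v$ makes false bids at most $\omega-c_v$, so it is not high. Hence some extension of $\pi_v$ makes all the high literals true. This extension violates some clause $C$. Then $C$ has no high literal, and so $b_C\ge c_v/2$. It follows that $\Min(\cc)\ge(m-1)c_v/2$.

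We apply Lemma~\ref{lem:scale} with $\kappa=m-1$ for clause vertices and $\kappa=(m-1)/2$ for candidates that are not extendable. For the remaining vertices, of which there are at most $2N+1$, Lemma~\ref{lem:bounds}(a) allows $\kappa=1$. The sum of the reciprocals is at most $2N+8+(2N+1)$.
\end{proof}

\begin{lemma}\label{lem:minlow}
If $v$ is extendable, then $\Min(\one_v)\le N+1$.
\end{lemma}

\begin{proof}
Take a satisfying assignment that extends $\pi_v$. Let $v$ and the true literals bid $1$, and let all other vertices bid $0$. The vertices that bid $1$ form a clique, so this vector is admissible, and its value is at most $N$. Every literal, every clause vertex and every candidate on the side of $v$ already lies in an independent set of weight $1$. So raising the vector to a tight one affects only the opposite side. That side is independent, and hence the value grows by at most $1$.
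\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vcmin}]
Let $\M$ be such an auction, let $m=N^{\lceil4/\epsilon\rceil}$, and use the base vector $0$. Suppose that an overloaded candidate $v$ is the only extendable candidate. Then Lemmas~\ref{lem:pair}, \ref{lem:minhigh} and~\ref{lem:minlow} give
\[
\frac{\phi_\Min(\M)}{\Phi_\Min}\ge\frac{m}{4(N+1)(4N+9)} .
\]
For large $N$ this exceeds $n^{1-\epsilon}$, a contradiction. So if an overloaded candidate is extendable, then so is another candidate.

To decide $\psi$, we maintain a list of assignments to the first $i$ variables, starting with the empty assignment. The invariant is that if $\psi$ is satisfiable, then some entry extends to a satisfying assignment. To pass from $i$ to $i+1$, replace each entry by its two extensions. While the list has at least $2m$ entries, attach $2m$ of them to the candidates, find an overloaded candidate, and delete its entry. By the previous paragraph, this preserves the invariant. The list never has more than $4m$ entries, and at the end we check whether one of them satisfies $\psi$.

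The procedure takes polynomial time. If $\M$ is randomised, it succeeds with high probability and never accepts an unsatisfiable formula.
\end{proof}

\subsection{Lower bound for $\Max$}

The graph above is of no use for $\Max$, since it relies on a cheap equilibrium being hard to find. We now need {\em all} equilibria to be cheap. As in Example~\ref{ex:eigen}, we achieve this with a non-zero base vector.

\begin{theorem}\label{thm:vcmax}
Let $\epsilon>0$, and let $\M$ be a polynomial-time truthful vertex-cover auction.
\begin{itemize}
\item[(i)] If $\M$ is deterministic and $n^{1/2-\epsilon}$-competitive with respect to $\Max$, then $\mathrm{P}=\mathrm{NP}$.
\item[(ii)] If $\M$ is deterministic or randomised, and $n^{1-\epsilon}$-competitive with respect to $\Max$, then $\mathrm{NP}=\mathrm{RP}$.
\end{itemize}
\end{theorem}

Let $2\le t\le N\le m$. For $j=1,\dots,t$ and $d\in\{0,1\}$, let $\psi_{j,d}$ be a CNF formula with exactly $K\ge1$ clauses and at most $N$ occurrences of literals. Let $B_{j,d}$ be the usual graph of this formula: the vertices are the occurrences, and two of them are adjacent if they lie in the same clause or are complementary. Its independence number is $K$ if $\psi_{j,d}$ is satisfiable, and at most $K-1$ otherwise. Write $B_j=B_{j,0}\cup B_{j,1}$ and $B=\bigcup_jB_j$.

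Give each of the $2m$ candidates $v$ a {\em label} $a(v)\in\{0,1\}^t$. We require that each label is used at most $s$ times, where $1\le s\le m$, and on one side only. Call a label $a$ {\em correct} if, for every $j$, the formula $\psi_{j,a_j}$ is satisfiable and $\psi_{j,1-a_j}$ is not.

The vertices of $G$ are the candidates, the set $B$, and sets $D_1,\dots,D_t$ of $m$ vertices each. Thus $|B|\le2N^2$ and $n=O(Nm)$. All pairs of vertices are adjacent, {\em except} for the following:
\begin{itemize}
\item two candidates on the same side;
\item two non-adjacent vertices of the same graph $B_{j,d}$;
\item a vertex of $D_j$ and a vertex of $B_j$;
\item a candidate $v$ and a vertex of $B_{j,1-a_j(v)}$, for any $j$.
\end{itemize}

The point of the construction is that, whatever the costs on $B$ may be, only the candidates of one label need protection from overloading. A mechanism with unlimited time can work out which label this is.

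\begin{lemma}\label{lem:maxhigh}
$\Phi_\Max=O(N^4\sqrt s)$.
\end{lemma}

\begin{proof}
Let $\alpha_j(\cc)$ be the greatest weight of an independent subset of $B_j$. Such a subset lies within $B_{j,0}$ or $B_{j,1}$. Let $d_j$ be the smallest $d$ for which $B_{j,d}$ attains $\alpha_j(\cc)$. Define
\[
\eta(\cc)=\omega(\cc)-\min_j\alpha_j(\cc).
\]
Applying Lemma~\ref{lem:bounds}(b) to each clique $D_j$ gives $\Max(\cc)\ge(m-1)\eta(\cc)$.

Call the candidates with label $(d_1,\dots,d_t)$ {\em light}, and call all other vertices outside $B$ {\em heavy}. This classification depends only on the costs in $B$. For every heavy vertex $u$ there is a $j$ such that $u$ has no neighbour in $B_{j,d_j}$. Then $\omega(\cc)\ge c_u+\alpha_j(\cc)$, and so
\begin{equation}\label{eq:heavy}
\eta(\cc)\ge c_u\quad\text{for every heavy }u.\tag{4}
\end{equation}
Let $\rho=n/\sqrt s$, so that $\rho\ge1$. We make the following offers:
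\[
\begin{array}{ll}
(|B|+1)\,h(\cc^{-e}) & \text{to each }e\in B,\\
\eta(\cc^{-u})+h(\cc^{-u})/\rho & \text{to each heavy }u,\\
\rho\,\eta(\cc^{-v}) & \text{to each light }v.
\end{array}
\]

We check that the vertices that refuse are independent. Suppose first that some $e\in B$ refuses, and put $h'=h(\cc^{-e})$, so $c_e>(|B|+1)h'$. Every other vertex of $B$ is offered at least $c_e$ and accepts. Since $t\ge2$, there is a $j$ with $e\notin B_j$, and for this $j$ we have $\alpha_j(\cc)\le|B|h'$. Hence every $f\notin B$ has $\eta(\cc^{-f})\ge c_e-|B|h'\ge h'\ge c_f$, and accepts too.

Now suppose that all of $B$ accepts. By~\eqref{eq:heavy}, the cheaper of any two heavy vertices accepts. If a heavy $u$ and a light $v$ both refused, we would have $c_u>c_v/\rho$ and, by~\eqref{eq:heavy}, $c_v>\rho c_u$, which is impossible. So either a single heavy vertex refuses, or only light vertices do. The light vertices lie on one side, so in both cases the set is independent.

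Finally, $\eta(\cc^{-f})\le\eta(\cc)$ for $f\notin B$, and there are at most $s$ light vertices. The total payment is therefore at most
\[
\bigl(|B|(|B|+1)+\sqrt s\bigr)h(\cc)+(1+\sqrt s)\,n\,\eta(\cc).
\]
The lemma follows, since $h(\cc)\le\Max(\cc)$ and $n\,\eta(\cc)\le O(N)\Max(\cc)$.
\end{proof}

\begin{lemma}\label{lem:maxlow}
If the label of $v$ is correct, then $\Max(\one_B+\one_v)=O(N^3)$.
\end{lemma}

\begin{proof}
Every independent set meets at most one of the graphs $B_{j,d}$. If it contains $v$, then that graph comes from an unsatisfiable formula. Hence $\omega(\one_B+\one_v)=K\le N$. Every vertex of $D_j$ lies in an independent set of weight $K$, together with $K$ vertices of $B_{j,a_j(v)}$. The other vertices are covered by $|B|+2$ independent sets, namely $L$, $R$ and the singletons of $B$. Now apply Lemma~\ref{lem:bounds}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vcmax}]
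Let $m=N^{\lceil9/\epsilon\rceil}$ and use the base vector $\one_B$. If an overloaded candidate has a correct label, then Lemmas~\ref{lem:pair}, \ref{lem:maxhigh} and~\ref{lem:maxlow} give
\[
\phi_\Max(\M)/\Phi_\Max=\Omega\bigl(m/(N^7\sqrt s)\bigr).
\]
For large $N$, this exceeds $n^{1/2-\epsilon}$ when $s=m$, and it exceeds $n^{1-\epsilon}$ when $s=1$. So in case (i) with $s=m$, and in case (ii) with $s=1$, the label of an overloaded candidate is never correct. Below, $N$ is chosen large enough to bound the size of every formula that occurs.

(i) Let $\psi$ be a CNF formula and let $x$ be one of its variables. Take $t=2$ and $\psi_{1,d}=\psi_{2,d}=\psi\wedge(x=d)$. Label all of $L$ with $00$ and all of $R$ with $11$. Find an overloaded candidate, and let its label be $dd$. This label is not correct, so if $\psi$ is satisfiable then so is $\psi\wedge(x=1-d)$. Repeating this for each variable produces a satisfying assignment whenever there is one.

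(ii) Valiant and Vazirani~\cite{vv} proved that $\mathrm{NP}=\mathrm{RP}$ if a randomised polynomial-time algorithm can find the satisfying assignment of every CNF formula that has exactly one. Let $\psi$ be such a formula, with variables $x_1,x_2,\dots$, and put $\psi_{j,d}=\psi\wedge(x_j=d)$. For each $t$, the first $t$ bits of the satisfying assignment form a correct label. As in the proof of Theorem~\ref{thm:vcmin}, we maintain a list of distinct strings of length $t$ that contains this label, and we extend the strings by one bit at a time. While there are at least $2m$ entries, we use $2m$ of them as labels, so that $s=1$, and delete the label of an overloaded candidate. With high probability the correct label is never deleted, and we find the assignment in the final list.
\end{proof}

\subsection{Upper bound}

In view of Example~\ref{ex:eigen}, we should check that a constant-competitive auction can be computed at all. We obtain one by discretising the costs and rounding a linear program.

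\begin{theorem}\label{thm:upper}
For either bound $\beta$, there is a deterministic truthful vertex-cover auction that is $24$-competitive and runs in time $2^{O(n^2)}$ times a polynomial in the length of the bids.
\end{theorem}

We need to know that rounding the costs has little effect on $\beta$.

\begin{lemma}\label{lem:lip}
For either bound, $|\beta(\cc)-\beta(\cc')|\le5n^2\delta$, where $\delta=\sum_e|c_e-c'_e|$.
\end{lemma}

\begin{proof}
Put $r(I)=\omega(\cc)-c(I)$, and define $r'(I)$ likewise for $\cc'$. Then $|r(I)-r'(I)|\le2\delta$. A vector $\cc+\mathbf{s}$ with $\mathbf{s}\ge0$ is admissible exactly when $s(I)\le r(I)$ for all removable $I$. Its value is $s(\E)$ plus the cost of a cheapest feasible set, and the latter differs by at most $\delta$ between $\cc$ and $\cc'$.

Given such an $\mathbf{s}$, set $s'_e=\max\{s_e-2\delta,0\}$. Then $\cc'+\mathbf{s}'$ is admissible for $\cc'$, and $s'(\E)\ge s(\E)-2n\delta$. If $\cc+\mathbf{s}$ is tight, then every agent lies in a removable set $I$ with $r'(I)-s'(I)\le2(n+1)\delta$. So raising $\cc'+\mathbf{s}'$ to a tight vector adds at most $2n(n+1)\delta$ to its value. These two observations, together with symmetry, prove the claim for $\Max$ and for $\Min$ respectively.
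\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $Z=4n^6$ and $H=Z^2$. We use a linear program with variables $\lambda$ and $q_v(\mathbf{a})\in[0,1]$, for all vertices $v$ and all $\mathbf{a}\in\{0,\dots,H\}^n$. It minimises $\lambda$ subject to three kinds of constraints: $q_v$ is non-increasing in $a_v$; we have $q_u(\mathbf{a})+q_v(\mathbf{a})\ge1$ for each edge $uv$; and
\[
\sum_v\Bigl(a_vq_v(\mathbf{a})+\sum_{j=a_v+1}^Hq_v(j,\mathbf{a}_{-v})\Bigr)\le\lambda\,\beta(\mathbf{a}).
\]
Every deterministic truthful mechanism gives a solution in which $\lambda$ is its frugality ratio. So the optimum satisfies $\lambda\le\Phi_\beta\le n$. Each number $\beta(\mathbf{a})$ can be computed by trying all choices of the sets in~(3), so the program can be built and solved in time $2^{O(n^2)}$.

Let $\tau_v(\mathbf{a}_{-v})$ be the largest $j$ with $q_v(j,\mathbf{a}_{-v})\ge1/2$, or $-1$ if there is none. The vertices with $a_v\le\tau_v$ form a vertex cover, and their values $\tau_v$ add up to at most $2\lambda\beta(\mathbf{a})$. Applying this at $\mathbf{a}^{-v}$, and using $\beta\le n\omega\le n^2h$, gives $\tau_v\le2n^3h(\mathbf{a}^{-v})$.

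A {\em scale} is an integer power $\delta$ of $Z$. It is {\em active} for $v$ if $n^3\delta\le h(\cc^{-v})\le H\delta$. We offer $v$ the largest of $0$ and the numbers $\delta\,\tau_v(\lceil\cc_{-v}/\delta\rceil)$, over all scales that are active for $v$.

If $\cc=0$ then everyone accepts. Otherwise choose $\delta$ with $Z\delta\le h(\cc)<H\delta$, and let $\mathbf{a}=\lceil\cc/\delta\rceil$. If $a_v\le\tau_v(\mathbf{a}_{-v})$, then $Z\le h(\mathbf{a})\le2n^3h(\mathbf{a}^{-v})$. So $h(\mathbf{a}^{-v})\ge2n^3$, the scale $\delta$ is active for $v$, and $v$ accepts. Thus the selected vertices form a cover.

If a positive offer from scale $\delta$ is accepted, then $n^3\delta\le h(\cc)\le H\delta$, and at most two scales satisfy this. By Lemma~\ref{lem:lip}, the accepted offers from one such scale add up to at most
\[
2\lambda\,\beta(\delta\lceil\cc/\delta\rceil)\le2\lambda\bigl(\beta(\cc)+5n^3\delta\bigr)\le12\lambda\,\beta(\cc).\qedhere
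\]
\end{proof}

\begin{remark}
To rule out a constant competitive ratio, the proof of Theorem~\ref{thm:vcmin} needs only $m=O(N^2)$, and hence $n=O(N^3)$. So under the exponential time hypothesis~\cite{ipz}, the running time in Theorem~\ref{thm:upper} cannot be reduced to $2^{o(n^{1/3})}$ for $\Min$.
\end{remark}

\section{Truthful mechanisms for general set systems}

In this section a mechanism has to be truthful on every set system with ground set $\E$. It accesses $\F$ through an {\em oracle}, which takes a non-negative weight vector and returns the lexicographically first feasible set of least weight. One query also suffices to test whether a given set is feasible. A {\em $Q$-query mechanism} selects its team after at most $Q$ queries. We place no limit on its computation, or on the queries that it uses to determine the payments. Throughout, $n$ is sufficiently large and $2\le Q\le2^{\sqrt n}$.

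We will use one simple property of the oracle. If we delete some feasible sets from $\F$, then every answer that remains feasible is still the answer to the same query.

\subsection{Lower bound for $\Min$}

\begin{theorem}\label{thm:genmin}
If a deterministic or randomised truthful $Q$-query mechanism is $\gamma$-competitive with respect to $\Min$ on all systems with $n$ agents, then $\gamma=\Omega(n/\log^2Q)$.
\end{theorem}

\begin{proof}
Let $k=\lceil\log_2Q\rceil+2$ and $m=\lfloor n/4\rfloor$. The agents are $2m$ candidates $L\cup R$, the $2k$ literals of $k$ Boolean variables, an agent $z$, and a set $W$ containing the rest. Note that $|W|-1\ge n/4$. We identify an assignment $a$ with its set of $k$ true literals. In the system $\F$, the removable sets are the subsets of
\[
L\cup\{z\},\qquad R\cup\{z\},\qquad a\cup\{e\}\quad(a\text{ an assignment},\ e\in L\cup R\cup W).
\]
For a candidate $v$ and an assignment $a^*$, let $\F_{v,a^*}$ be the same system, except that the single set $a^*\cup\{v\}$ is no longer removable. We use the base vector $\cc^0=(k-1)\one_z$.

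On $\F$, some candidate $v$ has load at least $m/2$, by Lemma~\ref{lem:pair}. Consider the $m$ runs of the mechanism that define this load. Each run receives at most $Q$ answers. So there is an $a^*$ for which the expected number of runs that receive the complement of $a^*\cup\{v\}$ as an answer is at most $mQ/2^k\le m/4$. All other runs proceed identically on $\F_{v,a^*}$. Hence $v$ is overloaded on $\F_{v,a^*}$, and the payment there at $\cc^0+\one_v$ is at least $m/4$. From now on we work in $\F_{v,a^*}$.

We have $\omega(\cc^0+\one_v)=k$. The vector $\cc^0+\one_v+\one_{a^*}$ is admissible, because every $a\ne a^*$ shares at most $k-1$ literals with $a^*$. It is also tight. The agent $z$ together with the side of $v$ has weight $k$. So does $a^*\cup\{e\}$, for $e$ in $W$ or on the other side. So does $a\cup\{v\}$, whenever $a$ differs from $a^*$ in one variable. These sets cover all the agents. Therefore $\Min(\cc^0+\one_v)\le k$.

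Finally, let $\cc$ be arbitrary and let $\bb$ be tight for it. Every $w\in W$ bids exactly $\omega(\cc)-\max_ab(a)$, and every $e\in L\cup R\cup W$ other than $v$ bids at most this amount. Each feasible set contains at least $|W|-1$ agents of $W$, so $\Min(\cc)\ge(|W|-1)c_e$ for all such $e$. Each of the other $2k+2$ agents belongs to a pair that is not removable. By Lemmas~\ref{lem:bounds}(a) and~\ref{lem:scale}, $\Phi_\Min\le2k+6$. We conclude that $\gamma\ge m/(4k(2k+6))$.
\end{proof}

\subsection{Lower bound for $\Max$}

Every lower bound so far has hidden the set of cost vectors on which the payment bound is small. This cannot be done for $\Max$ in the oracle model, since $\Max$ is the optimum of a linear program for which the oracle provides separation. We now show that the problem is hard nevertheless.

\begin{theorem}\label{thm:genmax}
If a deterministic truthful $Q$-query mechanism is $\gamma$-competitive with respect to $\Max$ on all systems with $n$ agents, then $\gamma=\Omega(n/\log^3(nQ))$. This holds even if the oracle also returns the value of $\Max$ at the queried vector.
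\end{theorem}

Pairwise comparisons are replaced here by comparisons among $k$ agents. Let
\[
k=2\lceil\log_2(n^4Q)\rceil+6,\qquad m=\lfloor n/(4k)\rfloor .
\]
The agents are $k$ disjoint {\em groups} $G_1,\dots,G_k$ of size $m$, whose union is $V$, an agent $z$, and a set $W$ containing the rest. Note that $|W|-1\ge n/2$. A {\em transversal} consists of one agent from each group. A {\em line} consists of one agent from each group but one, and the missing group is its {\em hole}.

For a family $\A$ of lines, let $\mathcal{J}$ consist of the members of $\A$ and the sets $V\setminus(G_i\cup G_j)$ with $i\ne j$. In the system $\F_\A$, the removable sets are the subsets of
\[
\{z\},\qquad V\setminus G_i\quad(1\le i\le k),\qquad J\cup\{w\}\quad(J\in\mathcal{J},\ w\in W).
\]

To prove Theorem~\ref{thm:genmax}, we first show that any mechanism with few queries overpays on $\F_\A$ for some small family $\A$. We then show that every small family admits a mechanism with constant frugality ratio.

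\begin{lemma}\label{lem:adv}
For every deterministic truthful $Q$-query mechanism $\M$, there is a family $\A$ with $1\le|\A|\le n^2Q$ such that $\phi_\Max(\M)\ge m/(3k^2)$ on $\F_\A$.
\end{lemma}

\begin{proof}
Begin with the system in which all lines are present. No transversal $X$ is removable, so on the bids $\one_X$ the mechanism selects some agent of $X$. There are $m^k$ transversals and $km^{k-1}$ lines. Hence there is a line $A$ such that at least $m/k$ agents $u$ in its hole are selected on the bids $\one_A+\one_u$.

Consider these runs, of which there are at most $m$. To preserve the answer to one of their queries, it is enough that $n+1$ particular sets remain removable. One is the complement of the returned set, which also fixes $\omega$. The others are the at most $n$ sets that support a basic optimal dual solution of the program
\[
\text{maximise } b(\E)\quad\text{subject to}\quad\bb\ge\cc,\quad b(I)\le\omega(\cc)\ \text{ for all removable }I,
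\]
where $\cc$ is the queried vector. Each of these sets needs at most one line in order to remain removable. Let $\A$ consist of $A$ and all the lines needed, so that $|\A|\le1+(n+1)mQ\le n^2Q$.

The runs are unchanged on $\F_\A$, so $p_\M(\one_A)\ge m/k$ there, by Lemma~\ref{lem:pay}. On the other hand, $\omega(\one_A)=k-1$, and every $w\in W$ lies in the removable set $A\cup\{w\}$ of this weight. The other agents are covered by $V\setminus G_1$, $V\setminus G_2$ and $\{z\}$. Lemma~\ref{lem:bounds}(c) gives $\Max(\one_A)\le3k$.
\end{proof}

The frugal mechanism relies on a form of the standard fact that small subsets of a product space are sparse.

\begin{lemma}\label{lem:orient}
Let $\X$ be a non-empty family of transversals. There are sets $\sigma(X)\subseteq\{1,\dots,k\}$, for $X\in\X$, each omitting at most $\log_2|\X|$ indices, with the following property. For every line $A$ with hole $G_i$, at most one $X\in\X$ satisfies $A\subset X$ and $i\in\sigma(X)$.
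\end{lemma}

\begin{proof}
For a family $\mathcal{Y}$ and $X\in\mathcal{Y}$, call an index $i$ {\em shared} if another member of $\mathcal{Y}$ agrees with $X$ outside $G_i$. We claim that every non-empty $\mathcal{Y}$ has a member with at most $\log_2|\mathcal{Y}|$ shared indices. This is clear if $|\mathcal{Y}|=1$. Otherwise, partition $\mathcal{Y}$ according to the agent chosen from some group $G_i$ on which its members disagree. The smallest non-empty part has size at most $|\mathcal{Y}|/2$, and we apply induction to it. Passing from this part back to $\mathcal{Y}$ can add only the index $i$. This proves the claim.

Now remove such members from $\X$ one at a time, and let $\sigma(X)$ consist of the indices that are not shared when $X$ is removed. If two members contain the same line with hole $G_i$, then $i$ is shared for the one that is removed first.
\end{proof}

\begin{lemma}\label{lem:sparse}
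If $1\le|\A|\le n^2Q$, then $\Phi_\Max\le10$ on $\F_\A$.
\end{lemma}

\begin{proof}
Let $\X$ be the family of transversals that contain all but at most one of the agents of some line in $\A$. Then $|\X|\le km^2|\A|\le n^4Q$, so $\log_2|\X|\le k/2-3$. Fix $\sigma$ as in Lemma~\ref{lem:orient}. Define
\[
\eta(\cc)=\omega(\cc)-\max_{J\in\mathcal{J}}c(J),\qquad C=c(\E\setminus\{z\}).
\]
Lemma~\ref{lem:bounds}(b) gives $\Max(\cc)\ge n\,\eta(\cc)/2$. Lemma~\ref{lem:bounds}(a), applied to $z$, gives $\Max(\cc)\ge C$.

\smallskip
\noindent{\em The offers.}
The {\em top} agent of a group is its most expensive one, with ties broken by a fixed order. Let $g_j$ be the cost of the top agent of $G_j$. We offer $2C$ to $z$. We offer $2\eta(\cc^{-e})$ to every other agent $e$, plus a {\em bonus} for certain agents of $V$, defined as follows. For $u\in G_i$, let $X$ consist of $u$ and the top agents of the other groups. If $X\in\X$ and $i\in\sigma(X)$, then the bonus of $u$ is the $(k/2)$-th largest of the numbers $g_j$ with $j\ne i$. No offer depends on the bid of its recipient.

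By Lemma~\ref{lem:orient}, at most one agent in each group receives a bonus, and each bonus is at most $2C/k$. Also, $\eta(\cc^{-e})\le\eta(\cc)+c_e$. So the offers add up to at most
\[
2C+\bigl(2n\,\eta(\cc)+2C\bigr)+2C\le10\,\Max(\cc).
\]
It remains to prove that the set $U$ of agents who refuse is removable.

\smallskip
\noindent{\em Four observations.}
The first three hold for every cost vector, with $\eta=\eta(\cc)$ and with $J$ a heaviest member of $\mathcal{J}$. They follow by comparing $J$ with the removable sets $J\cup\{w\}$, $\{z\}$ and $V\setminus G_l$.
\begin{itemize}
\item[(A)] We have $c_w\le\eta$ for all $w\in W$, and $c_z\le\eta+c(V)$.
\item[(B)] If $J=V\setminus(G_i\cup G_j)$, then every agent of $G_i\cup G_j$ costs at most $\eta$.
\item[(C)] If $J$ is a line with hole $G_i$, then every agent of $V\setminus(J\cup G_i)$ costs at most $\eta$. Moreover, every $a\in J$ has $c_a\ge c(G_i)-\eta$.
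\item[(D)] If the transversal $X$ of top agents lies in $\X$, then at least three top agents accept.
\end{itemize}
For the second part of (C), let $a\in G_l$ and note that $\eta\ge c(V\setminus G_l)-c(J)\ge c(G_i)-c_a$. For (D), take the $k/2$ indices $i$ with the smallest $g_i$. At least three of them lie in $\sigma(X)$, and for each of these the top agent's bonus is at least $g_i$.

\smallskip
\noindent{\em Case 1: $z\in U$.}
Then $c_z>2C$. By (A), every $e\ne z$ has $\eta(\cc^{-e})\ge c_z-C\ge c_e$ and accepts. So $U=\{z\}$.

\smallskip
\noindent{\em Case 2: $U\subseteq V$.}
Suppose for contradiction that $U$ meets every group. Let $u$ be a cheapest agent of $U$, say $u\in G_j$. Put $\eta'=\eta(\cc^{-u})$, and let $J$ be a heaviest member of $\mathcal{J}$ under $\cc^{-u}$. As $u$ refuses, we have $\eta'<c_u$, so every agent of $U\setminus\{u\}$ costs more than $\eta'$. Every group other than $G_j$ contains such an agent. By (B), $J$ must therefore be a line of $\A$; let its hole be $G_i$.

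For $l\notin\{i,j\}$, observation (C) shows that only the agent of $J\cap G_l$ can cost more than $\eta'$ within $G_l$. This agent is thus the top agent of $G_l$, and he belongs to $U$. So the transversal of top agents lies in $\X$, and at most two of its members accept. This contradicts (D). Hence $U$ misses some group and is removable.

\smallskip
\noindent{\em Case 3: $z\notin U$, and $U$ contains some $w\in W$.}
Put $\eta'=\eta(\cc^{-w})$, so that $2\eta'<c_w$. By (A), every agent other than $z$ and $w$ is offered at least $2c_w$. In particular, each of these agents who costs at most $\eta'$ accepts. By (A) again, this includes all of $W\setminus\{w\}$.

Let $J$ be a heaviest member of $\mathcal{J}$ under $\cc^{-w}$. If $J$ is the complement in $V$ of two groups, then $U\subseteq J\cup\{w\}$ by (B). Otherwise $J$ is a line with hole $G_i$, and $U\subseteq J\cup G_i\cup\{w\}$ by (C). We are done unless $U$ meets $G_i$. In that event $c(G_i)>2c_w>2\eta'$, so by (C) every agent of $J$ costs more than $\eta'$ and is the top agent of his group. The transversal of top agents then contains $J$, and so it lies in $\X$. By (D), at least two agents of $J$ accept. Hence $U$ misses two whole groups, and it is removable.
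\end{proof}

Lemmas~\ref{lem:adv} and~\ref{lem:sparse} together give $\gamma\ge m/(30k^2)=\Omega(n/k^3)$. This completes the proof of Theorem~\ref{thm:genmax}.

\begin{remark}
Elkind et al.~\cite{egg} also define a bound $\mathrm{TUmax}$, in which condition (1) is relaxed to $b_e\ge0$. It is never smaller than $\Max$, and the two agree when a cheapest feasible set costs $0$, as it does at $\one_A$. So Theorem~\ref{thm:genmax} also holds for competitiveness with respect to $\mathrm{TUmax}$, with the same oracle.
\end{remark}

\end{document}
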